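\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newcommand{\RE}{\mathop{\rm Re}}
\newcommand{\IM}{\mathop{\rm Im}}
\newcommand{\D}{\mathcal D}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\qed}{\hfill$\Box$\medbreak}

\title{\sc On geodesic flows on $T^2$ with an integral rational in momenta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{\bf Introduction}

An analytic geodesic flow on a closed orientable surface of genus greater than one has no additional analytic integral \cite{K79}. On the torus, the flows with linear or quadratic integrals are classified \cite{Kol}, and polynomial integrals of higher degree are the subject of a well-known conjecture \cite{BKF}. Much less is known about integrals {\em rational} in momenta. Locally they exist in all degrees \cite{K14}, and explicit examples are given in \cite{AS}. Kruglikov \cite[Section 5, Q3]{Kr} asks whether they can be realized on the sphere or on the torus. A rational function of a polynomial integral is a trivial example, so the question is whether there are others.

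We show that on the torus there are no others, apart from countably many conformal classes which we cannot treat in degree five and higher.

Let $g=e^{2\varphi}|dz|^2$ be a real-analytic metric on $M=\mathbb C/\Gamma$, where $\Gamma$ is similar to $\mathbb Z+\tau\mathbb Z$. A {\em rational integral} is a quotient $F=P/Q$ of homogeneous polynomials in momenta with real-analytic coefficients, which is nonconstant on the unit bundle $S^*M$ and constant along geodesics.

\begin{theo}\label{main}
Let $F=P/Q$ be a rational integral. Assume one of the following:

{\rm (a)} $\tau$ is quadratic over $\mathbb Q$, as for the square and the hexagonal torus;

{\rm (b)} $\tau$ lies in no cyclotomic field;

{\rm (c)} $\deg P\le4$ and $\deg Q\le 4$.

\noindent
Then either $g$ is flat, or $F=R(G)$ on $S^*M$, where $R$ is a rational function of one variable and $G$ is a homogeneous polynomial integral of degree $1,2,3,4$ or $6$.
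\end{theo}

In (a) and (b) the degree of $F$ is arbitrary. Nothing is assumed about common zeros of $P$ and $Q$, critical points of $F$, or nondegeneracy of closed geodesics.

Section 2 shows that the non-real levels of $F$ consist of complex invariant tori. In Section 3 their periods identify the set of these tori with a sphere cut along radial slits. Section 4 describes the periods along a slit. In Section 5 each slit produces a reflection, and $G$ is obtained as the basic invariant of the resulting group.

We use the transport twistor space of Bohr and Paternain \cite{BP} and the convex functional which Magnanini and Talenti \cite{MT} attached to the complex eikonal equation. For polynomial integrals, the constancy of critical values at non-real critical points goes back to Bialy and Mironov \cite{BM}. The slits are a complex counterpart of the separatrix chains of Bialy \cite{Bi}.

\section{\bf Complex levels of the integral}

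Here we continue $F$ to complex momenta. Scale $z=x+iy$ so that $\Gamma$ has covolume one. The complex covectors of length one are
$$\lambda=\tfrac12e^{\varphi}(\zeta^{-1}dz+\zeta\,d\bar z).$$
For $\zeta=e^{-s+i\theta}$, $s\ge0$, we have $\lambda=\alpha+i*\!w$, where
$$\alpha=\cosh s\cdot\varepsilon,\qquad w=\sinh s\cdot\varepsilon,\qquad \varepsilon=e^\varphi(\cos\theta\,dx+\sin\theta\,dy).$$
Thus $F=F(z,\zeta)$ is rational in $\zeta$, is real for $|\zeta|=1$, and satisfies $F(z,-\zeta)=\pm F(z,\zeta)$. It is annihilated by
$$\Xi=\partial_{\bar z}+\zeta^2\partial_z+(\varphi_{\bar z}-\zeta^2\varphi_z)\zeta\partial_\zeta ,$$
which represents a multiple of the geodesic field on $|\zeta|=1$.

Let $\Delta$ be the open unit disc. The fields $\Xi$ and $\partial_{\bar\zeta}$ commute and span the antiholomorphic tangent bundle of an analytic complex structure on $Z=M\times\Delta$. The fibres and the zero section are holomorphic curves. The graph of a nowhere vanishing $\zeta(z)$ is holomorphic exactly when $\lambda$ is closed along it. The function $F$ is meromorphic on $Z$: in holomorphic coordinates it is a quotient of power series and does not depend on the conjugate variables.

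Let $\zeta:M\to\bar\Delta\setminus\{0\}$ be continuous, with $\lambda$ weakly closed. Write the value of the cohomology class of $\lambda$ on a vector $k\in\mathbb R^2=\mathbb C$ as
$$c_k=\langle A,k\rangle+i\det(B,k),\qquad A,B\in\mathbb R^2 .$$
For two such sections, making an angle $\psi=\theta-\theta'$,
\begin{align}
\langle A-A',B-B'\rangle&=\int_M\langle\alpha-\alpha',w-w'\rangle\notag\\
&=\int_M(|\alpha|-|\alpha'|)(|w|-|w'|)+(|\alpha||w'|+|\alpha'||w|)(1-\cos\psi)\label{ang}\\
&\ge c\int_M(|w|+|w'|)\,|w-w'|^2,\label{mon}
\end{align}
where $c>0$ depends on a bound for $|w|,|w'|$. In particular, $B$ determines $w$, and the left side is positive if $B\ne B'$.

\begin{theo}\label{levels}
$F$ is an analytic map $M\times\mathbb{CP}^1\to\mathbb{CP}^1$ which is nonconstant on every fibre and constant on $\zeta=0$. The set $\mathcal V$ of its values at points of $Z$ with $F_\zeta=0$ is finite. For $f\notin\mathbb{RP}^1\cup\mathcal V$, the level $F=f$ in $Z$ is a disjoint union of graphs over $M$.
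\end{theo}

\pf We first exclude real points of indeterminacy. In a flow box $F$ is a meromorphic function of two transversal variables, so these points form finitely many closed orbits. Take one and complexify its return map, which preserves $F$ and an area form $\omega$.

Resolve the indeterminacy by blowing up. Some iterate of the return map fixes pointwise an exceptional curve on which $F$ is nonconstant. Near a generic point of this curve there are coordinates $(F,s)$ in which the curve is $s=0$ and $\omega=dF\wedge d(s^l)$. The iterate preserves $F$ and $s^l$, so it has finite order. Hence all nearby geodesics are closed with a common period, and by analyticity so are all geodesics. This is impossible, since a torus has prime closed geodesics of arbitrarily large length.

For non-real $f$, the level $F=f$ is therefore a compact divisor in $Z$. The intersection form of $M\times\Delta$ is zero. By positivity of intersections, two different such levels are disjoint, so $F$ has no indeterminacy in $Z$. For the same reason $F$ is constant on the zero section. By reflection in $|\zeta|=1$, $F$ is an analytic map on $M\times\mathbb{CP}^1$. Its degree on the fibres is constant. This degree is positive, because an integral depending only on $z$ is constant.

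Let $C$ be a component of a regular non-real level. The bundle $TZ$ is topologically trivial and $C\cdot C=0$, so $C$ is a torus by adjunction. The projection $C\to M$ is a branched covering whose local degrees are the intersection multiplicities with the fibres. By Riemann--Hurwitz it is unbranched. Thus the non-real part of $\mathcal V$ has measure zero.

Off a proper analytic subset of $M$, the critical points $\zeta_j(z)$ are analytic. The critical values $\rho=F(z,\zeta_j(z))$ satisfy $\rho_{\bar z}+\zeta_j^2\rho_z=0$. If $|\zeta_j|<1$ and $d\rho\neq0$, then $\rho$ is a local diffeomorphism, which has just been excluded. So these values are locally constant. A semianalytic subset of $M$ has finitely many components, and $\mathcal V$ is finite by continuity.

Finally, on a finite covering torus the sheets of $C$ become sections which are translates of each other. They have the same $B$, so they coincide by (\ref{mon}).
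\qed

Call $f\in\mathbb{RP}^1$ {\em generic} if it is not in $\mathcal V$ and is a regular value of $F$ on $S^*M$. All but finitely many real values are generic.

\begin{lem}\label{fold}
On a generic level in $S^*M$, $F_\theta=0$ implies $F_{\theta\theta}\ne0$. The projection of the level to $M$ therefore has only folds, and their images are tangent to the geodesics.
\end{lem}

\pf Let $X$ be the geodesic field. Where $F_\theta=0$, the equation $XF=0$ says that the horizontal differential of $F$ vanishes in the direction $\theta$. This gives the tangency. Differentiating $XF=0$ in $\theta$ and using $dF\ne0$ gives $XF_\theta\ne0$.

Suppose that $F_\theta$ has a multiple zero in $\theta$. The constant term of its Weierstrass polynomial has nonzero differential, so for some nearby $z$ there are non-real roots. (If all roots were real, the sum of their squares would vanish to second order, and so would their product.) Hence $f$ is a limit of points of $\mathcal V$, a contradiction.
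\qed

\section{\bf The periods}

We now describe the set of all complex invariant tori.

A {\em leaf} is a uniform limit of graphs from Theorem \ref{levels}. Continuous choices of a root of $F(z,\cdot)=f$ are equicontinuous, and there are finitely many for each $f$. So the leaves form a compact set $\mathcal L$, they cover $M\times\bar\Delta$, and $F:\mathcal L\to\mathbb{CP}^1$ has finite fibres. We write $\zeta_p(z)$ for the leaf $p$. The map $\zeta\mapsto-\zeta$ induces an involution $\iota$ of $\mathcal L$.

Let $\D$ be the set of leaves contained in $Z$. Such a leaf is a compact holomorphic curve meeting each fibre once. Its intersection number with its own level is zero, so no other branch of the level touches it. Hence it meets no other leaf, and a neighbourhood of it is filled by leaves of $\D$. Thus $\D$ is an open dense subset of $\mathcal L$ and a Riemann surface. For each $z$, the map $p\mapsto\zeta_p(z)$ embeds $\D$ conformally in $\Delta$.

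The zero section is a leaf $p_\infty\in\D$. On the other leaves $\lambda$ is closed, and $c_k$ is holomorphic on $\D\setminus\{p_\infty\}$. The derivative of $\lambda$ with respect to $p$ is a nowhere vanishing multiple of $dz-\zeta^2d\bar z$. Its real and imaginary parts are independent at each point, so
\begin{equation}\label{nonreal}
dc_h\ne0,\qquad dc_k/dc_h\notin\mathbb R\qquad\mbox{for independent }h,k.
\end{equation}
Near $p_\infty$ use the coordinate $\mu=e^{-\varphi(z_0)}\zeta_p(z_0)$. The leading term of $\lambda$ is closed, so it is $dz/2\mu$. Since $c_k\circ\iota=-c_k$,
\begin{equation}\label{pole}
c_k=\frac{k}{2\mu}+O(\mu),\qquad A=B+O(|B|^{-1}).
\end{equation}
Put $B(p_\infty)=\infty$ and $K=B(\mathcal L\setminus\D)$.

\begin{theo}\label{star}
$B$ maps $\D$ homeomorphically onto $(\mathbb R^2\cup\infty)\setminus K$. The set $K=-K$ consists of $0$ and finitely many segments $[0,r_hh]$, where $r_h>0$ and the unit vectors $h$ are parallel to vectors of $\Gamma$.
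\end{theo}

\pf Let $p\notin\D$ have a generic value, and put $\Pi=\{z:w=0\}$. If $\Pi=M$, then $B=0$. Otherwise, by Lemma \ref{fold}, $\Pi$ is bounded by smooth closed curves tangent to the continuous direction field $\theta$. They are essential by the index theorem. Since $w$ vanishes on them, $B$ is parallel to their homology class.

The folds move by an isotopy over each interval of generic values, so only finitely many classes occur. Hence $K$ lies in the union of finitely many rational lines through $0$ and a finite set. In particular its complement is connected.

By (\ref{mon}), $B$ is injective on $\D$ and $B(\D)\cap K=\emptyset$. So $B(\D)$ is open. It is closed in the complement of $K$ because $\mathcal L$ is compact. This proves the first assertion. Also $0\in K$, since an exact form on $M$ has a zero.

It remains to see that $K$ is connected. Otherwise a Jordan curve $\gamma\subset\D$ separates $K$. One of the two components of $\D\setminus\gamma$ is mapped inside the Jordan curve $\zeta_\gamma(z)\subset\Delta$. By continuity it is the same component for all $z$. All leaves in its closure then lie in $Z$, a contradiction.
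\qed

From now on we identify $\D$ with its image under $B$. We call the directions $h$ {\em resonant}, the segments {\em slits}, and the points $r_hh$ {\em tops}. We put $L_h=\{rh:r>0\}$.

Let $B$ tend to a nonzero point of a slit from one side, or to a top. Then the leaf has a limit, because the cluster set is connected and lies in one fibre of $F$. So $A$ has one-sided limits $A^\pm$ on $L_h$.

Let $j(t)=\int_0^t\sqrt{1+s^2}\,ds$. The form $\alpha$ is closed and is a subgradient of $j(|w|)$ at each point. Hence $*w$ minimizes $\int_Mj(|w|)$ among the closed forms of its class. The minimum $\Psi(B)$ is an even convex function with $\nabla\Psi=A$ off $K$. The real part of $dc_1\wedge dc_i=0$ reads
\begin{equation}\label{MA}
\det\nabla^2\Psi=1\quad\mbox{off }K.
\end{equation}

\section{\bf Behaviour along a slit}

This section provides the estimates which allow us to handle degenerate closed geodesics and multiple levels of $F$.

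\begin{theo}\label{slit}
Let $h$ be resonant. The functions $u=c_h$ and $F$ extend continuously across the slit, and $u$ is a coordinate in a neighbourhood of $L_h$. In this coordinate $F$ is meromorphic. Both $u$ and $F$ are real on $L_h$, and $u$ increases with $r$. Moreover:

{\rm (i)} $S_{hk}=\langle A^++A^-,k\rangle$ is an analytic function of $u$ on $L_h$, for every $k$;

{\rm (ii)} $A$ does not extend continuously across any open subsegment of the slit;

{\rm (iii)} for every $r_0>0$ and $r\to r_0$ along $L_h$,
$$|u-u_0|\le C|r-r_0|,\qquad r-r_0=o(|u-u_0|^{1/2}).$$
\end{theo}

\pf The two limit leaves at a point of the slit have the same $w$. They coincide where $w\ne0$, so they have the same value of $F$. If this value is generic, integration along a boundary curve of $\Pi$ shows that they have the same $c_h$. For the finitely many other points this follows by continuity.

By (\ref{mon}), $c_h$ is injective and increases along $L_h$. So it is a coordinate. By Morera's theorem $F$ is meromorphic in it. Being real on the slit, $F$ is real on all of $L_h$.

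The function $c_k(u)+\overline{c_k(\bar u)}$ is holomorphic for $\IM u>0$. Its boundary values are real, because $\IM c_k$ is continuous, and they equal $S_{hk}$. The reflection principle gives (i).

For (ii), choose a point $u_0$ of the subsegment where the value of $F$ is generic and $dF/du\ne0$. Let $p,p'$ be the two limit leaves. The two sides of the slit correspond to opposite signs of $\IM F$. A simple real root moves into $\Delta$ for only one sign of $\IM F$, which is determined by the sign of $F_\theta$. So near a fold $p$ and $p'$ take different sheets.

Let $q$ be the leaf $u=u_0\pm i\delta$ on the side of $p$. On a fixed open subset of $\Pi$ we have $|w_q|\ge c\delta$, and the angle between $q$ and $p'$ is bounded below. By (\ref{ang}),
$$\langle A_q-A_{p'},B_q-B_{p'}\rangle\ge c\delta .$$
If $A$ were continuous across the subsegment, every $c_k$ would be holomorphic in $u$ there. The left side would then be $O(\delta^2)$. This proves (ii).

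Testing the variational problem with $tw$ gives
$$\Psi(tB)\le\Psi(B)+(t-1)\langle A,B\rangle+C(t-1)^2$$
for $t$ near $1$. So the convex function $\Psi(rh)$ has a locally Lipschitz derivative $u$. This is the first estimate in (iii).

For the second estimate let $p$ and $q$ be the limit leaves at $r_0h$ and $rh$, taken from the same side. We use the following fact.

\medbreak
\noindent{\em Claim. For almost every $z$ with $w_p(z)=0$, also $w_q(z)=0$ when $r$ is close to $r_0$.}
\medbreak

Granting this, fix $\eta>0$. For a suitable $\delta>0$ and $r$ close to $r_0$, the torus splits into three sets. On the first $|w_p|\ge\delta$, on the second $w_p=w_q=0$, and the third has area less than $\eta$. Put $E=(u-u_0)(r-r_0)$. By (\ref{mon}) and H\"older's inequality,
$$|r-r_0|\le C\int_M|w_q-w_p|\le C_\delta E^{1/2}+C\eta^{2/3}E^{1/3}.$$
Thus $|r-r_0|\le C_\delta'|u-u_0|+C'\eta|u-u_0|^{1/2}$, as required.

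We prove the Claim. Off a proper analytic subset of $M$, the roots of $F=F(p)$ are analytic and have constant multiplicities. So near almost every $z$ with $w_p(z)=0$, the leaf $p$ is a real surface $\Sigma$. There $F-F(p)=\pm\Phi^m$, where $\Phi$ is a real analytic integral with $\Phi_\theta\ne0$. (If $F(p)=\infty$, use $1/F$.)

The function $\Phi$ is constant on nearby leaves, and a leaf is real here exactly when this constant is real. Since $\Phi(q)^m$ is real and nonzero, the Claim can fail only if $\Phi(q)$ is non-real for all $r$ on one side of $r_0$. Assume this.

Continue $\Phi$ and $\Sigma=\{\Phi=0\}$ along the flow. The leaves $p$ and $q$ follow the levels of $\Phi$ as long as $\Sigma$ is a graph. Let $h_0\in\Gamma$ be the primitive vector in the direction $h$, and put $\ell=|h_0|u_0$. There are two cases.

{\em Suppose that all these orbits meet the set $\Phi_\theta=0$ within time $\ell+1$.} On $\Sigma$ this set is a curve transversal to the flow, as in Lemma \ref{fold}. If $\Phi_{\theta\theta}$ vanished along an arc of it, the arc would lie in a fibre, and $F$ would be constant on that fibre. So we may choose an orbit which first reaches a simple fold.

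Beyond the fold there is a point $z'$ with $w_p(z')\neq0$. The value of $\Phi$ on the leaves over $z'$ is a holomorphic function of $u$ near $u_0$. It is injective off the slit, so it is a coordinate. If this value is real, the leaf becomes real on the other side of the fold, so it lies on the slit and $u$ is real. The smooth curves $\IM\Phi=0$ and $\IM u=0$ therefore coincide. Hence $\Phi(q)$ is real, a contradiction.

{\em Suppose that $\Sigma$ stays a graph for time $\ell+1$ along an open set of orbits.} For all but finitely many $r$, the region $w_q\ne0$ is $M$ or a union of annuli. It is foliated by the closed curves on which $*w_q$ vanishes. They are tangent to the direction field of $q$ and lie in the class $h_0$. Their lengths are at most $\int\alpha_q=|h_0|u$. Letting $r\to r_0$, we obtain a band foliated by closed geodesics of class $h_0$ and length $\ell$.

Lift the band to $\mathbb C/\mathbb Zh_0$ and extend it as far as possible. A boundary geodesic has no conjugate points, being a limit of such geodesics. So the length of the nearby geodesic loop based at a point of a transversal is an analytic function of that point. It is constant on one side, hence on both. All these loops are then closed geodesics, and they foliate a neighbourhood, since their periodic Jacobi fields have no zeros. Thus the band is the whole cylinder.

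The unit $1$-form dual to this foliation is closed, so $\ell$ is the minimal length in the class $h_0$. But at a point of the slit with $r<r_0$ and generic value, a boundary curve of $\Pi$ has length $|h_0|u<\ell$. This contradiction proves the Claim.
\qed

\section{\bf Reflections and the polynomial integral}

In this section we prove Theorem \ref{main}.

Let $k$ be resonant. By (\ref{mon}), $c_k$ maps $\D$, together with the nonzero points of the slits in the directions $\pm k$, homeomorphically onto a domain $\Omega_k=-\Omega_k$ of the Riemann sphere. Lines parallel to $k$ go to horizontal lines, in increasing order. Off the real axis, the complement of $\Omega_k$ consists of disjoint horizontal intervals, which we call {\em gaps}. There is one gap for each nonzero point of the other slits, and the gap of a top is a point. We shall prove that
\begin{equation}\label{sym}
\Omega_k=\overline{\Omega_k}\quad\mbox{for every resonant }k,
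\end{equation}
where the bar denotes complex conjugation.

Near $p_\infty$ define an antiholomorphic involution $s_k$ by $c_k\circ s_k=\bar c_k$. As $F$ is real on $L_k$, we have $F\circ s_k=\bar F$. The maps $s_k$ and $\iota$ preserve $F^2$ up to conjugation. So they are linear in a coordinate in which $F^2$ is a M\"obius function of a power. They generate a finite group whose elements are determined by their linear parts.

By (\ref{pole}), the linear part of $s_k$ is the reflection in the line $\mathbb Rk$. If there are slits, the $s_k$ therefore generate a dihedral group $W$ of some order $2m$. The angles between resonant lines are multiples of $\pi/m$.

\begin{lem}\label{angles}
Under any of the assumptions {\rm (a)--(c)}, either there are at most two resonant lines, or all angles between them are multiples of $45^\circ$, or all are multiples of $30^\circ$.
\end{lem}

\pf For resonant lattice vectors $v_1,v_2$, put $\nu=v_2/v_1$. Then $\nu/\bar\nu$ is a root of unity. In case (a) it lies in a quadratic field, so its order divides $4$ or $6$.

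A third resonant vector $av_1+bv_2$, with $a,b\in\mathbb Q\setminus\{0\}$, gives another root of unity $(a+b\nu)/(a+b\bar\nu)$. These two roots of unity determine $\nu$ rationally. Then $\tau$ is cyclotomic, which is excluded in case (b).

Finally, $m$ divides the local degree of $F$ at $\zeta=0$. The value $F(p_\infty)$ is real, so it is taken with the same multiplicity at $\zeta=\infty$. In case (c) the degree of $F$ on a fibre is at most $8$, so $m\le4$.
\qed

In the next two lemmas $f$ is the value of $F$ at the points considered; if $f=\infty$, replace $F$ by $1/F$. If $F$ has local degree $e$ at a point of $L_h$, then $x=|F-f|^{1/e}$ is an analytic coordinate on the outer side of this point.

\begin{lem}\label{top}
Let $h,k$ be resonant and not parallel. Suppose that $\overline{c_k(rh)}\in\Omega_k$ for all $r\ge r_h$. Then $dS_{hk}/du=0$ at the top of the slit $h$. Moreover, $\RE c_k$ has zero derivative at the end point of the arc $\gamma=s_k(\{rh:r\ge r_h\})$, with respect to a regular parameter.
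\end{lem}

\pf The hypothesis allows us to continue $s_k$ along the ray. The arc $\gamma$ lies in $\D$, and $F$ and $\RE c_k=S_{hk}/2$ have the same values on both curves. Let $e,e'$ be the local degrees of $F$ at the top and at the end of $\gamma$, and let $x,x'$ be the corresponding coordinates. By (\ref{nonreal}), $c_k$ is analytic in $x'$ with nonzero derivative. So $S_{hk}$ is analytic both in $x$ and in $x'$.

If $S_{hk}$ has a linear term in $x'$, then $x'$ is analytic in $x$. So $c_k$ is holomorphic in $u$ around the top. This contradicts Theorem \ref{slit}(ii) and proves the second assertion.

Consequently $\IM c_k$, which is proportional to $r$, has a linear term in $x'$. If $S_{hk}$ has a linear term in $x$, then $x$ is analytic in $x'$, and $x=O(x'^2)$. This contradicts Theorem \ref{slit}(iii).
\qed

Suppose now that $h$, $k$ and the mirror image $h'$ of $h$ in $\mathbb Rk$ are resonant and pairwise nonparallel. Near $p_\infty$, $s_k$ maps $rh$ to $rh'$. We say that $h,h'$ are {\em matched} on $(r_0,\infty)$ if the correspondence $rh\mapsto rh'$ is given there by an analytic diffeomorphism $u'(u)$ which preserves $F$, and if
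$$c_k(u)=\overline{c_k(\overline{u'(u)})}$$
on both sides of $L_h$. Then $S_{hk}=S_{h'k}$ as functions of $r$. If they are matched on $(0,\infty)$, the gaps of the two slits are conjugate.

\begin{lem}\label{match}
Let $h,h'$ be matched on $(r_0,\infty)$, $r_0>0$. Let $e,e'$ be the local degrees of $F$ at $r_0h$ and $r_0h'$. If one of them divides the other, then $e=e'$, and $h,h'$ are matched on a larger interval.
\end{lem}

\pf If $e'\ge2e$, the first estimate in Theorem \ref{slit}(iii) gives
$$|r-r_0|\ge c|u'-u_0'|\ge c'|u-u_0|^{1/2},$$
contradicting the second. The case $e\ge2e'$ is the same. If $e=e'$, then $u'(u)$ is analytic and invertible at $u_0$. The identity for $c_k$ continues to both half-discs around $u_0$.
\qed

\begin{prop}\label{prop}
Under any of the assumptions {\rm (a)--(c)}, property (\ref{sym}) holds and $m\in\{1,2,3,4,6\}$.
\end{prop}

\pf If there is only one resonant line, there are no gaps and $m=1$.

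Next suppose that two resonant directions $h,h'$ are orthogonal. Then $s_h=\iota s_{h'}$, so $c_{h'}\circ s_h=-\bar c_{h'}$. If $R_h$ is the Euclidean reflection in $\mathbb Rh$, this says that
$$A(R_hB)=R_hA(B)$$
near infinity. By analyticity the identity holds off $K\cup R_hK$, and Theorem \ref{slit}(ii) gives $R_hK=K$. Hence (\ref{sym}) holds for $h$, and $A^++A^-$ is parallel to $h$ on $L_h$. The same is true for $h'$.

This settles two lines at $90^\circ$, four at $45^\circ$ and six at $30^\circ$. By Lemma \ref{angles} and the symmetry of $K$ just proved, four configurations remain, up to rotation. We exclude three of them and prove (\ref{sym}) for the last.

\medbreak
\noindent{\em 1. Two lines at an angle $\vartheta<90^\circ$.} Write $B=rh+yk$, where $\langle h,k\rangle=\cos\vartheta$, and choose the orientation so that $\IM c_h=y\sin\vartheta$. We use a reflection argument of Alexandrov type. In the quadrant $r,y>0$ put
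$$\chi(r,y)=\Psi(rh+yk)-\Psi(rh-yk).$$
This function vanishes on both axes. By (\ref{MA}) it satisfies a linear elliptic equation without lower order terms. By (\ref{pole}),
$$\chi_y=2r\cos\vartheta+o(1),\qquad\chi_r=2y\cos\vartheta+o(1)$$
at infinity. Integrating from the nearer axis, we get $\chi\ge0$ far away, and hence in the whole quadrant.

It follows that $S_{hk}=\chi_y(r,0+)\ge0$ and $\chi_r(0+,y)\ge0$. The second inequality says that the image $U$ of the quadrant under $t=c_h$ lies in the conjugate of the image of the quadrant $r>0$, $y<0$. Thus
$$S(t)=c_k(t)+\overline{c_k(\bar t)}$$
is holomorphic on $U$, and $\IM S=(r(\bar t)-r(t))\sin\vartheta$.

This harmonic function vanishes on the real part of $\partial U$. It is nonnegative on the rest of $\partial U$, where $r(t)=0$. At infinity it equals $2\cos\vartheta\,\IM t+o(1)$. So it is positive in $U$, and Hopf's lemma gives $dS_{hk}/du>0$ on $L_h$. In particular $S_{hk}>0$.

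The image $t_0$ of the top of the slit $h$ under $c_k$ is therefore not purely imaginary. The only conjugate gap at the height of $t_0$ is the point $-\bar t_0$, and there are none further from the real axis. Lemma \ref{top} applies and gives a contradiction.

\medbreak
\noindent{\em 2. The lines $0^\circ,\pm30^\circ$.} Denote the directions by $h_0,h_\pm$ and the lengths of the slits by $r_0,r_\pm$. Take $k=h_+$. The gaps in the upper half-plane come from $h_0$ and $h_-$, and their tops have heights $r_0/2$ and $\sqrt3r_-/2$. Let $y_*$ be the larger height.

Above $y_*$, the map $s_k$ carries $L_{h_-}$ to an analytic arc $\gamma$ leaving $p_\infty$ in the direction $90^\circ$. Near $p_\infty$ this arc is fixed by $s_{h_+}s_{h_-}s_{h_+}=\iota s_{h_0}$. Hence $\RE c_{h_0}=0$ on $\gamma$, that is, $A$ is vertical.

By (\ref{mon}), applied to a leaf and its image under $\iota$, we have $\langle A,B\rangle>0$. So $A$ points upwards along $\gamma$, including in the limit at its end. Thus $\RE c_k>0$ on $L_{h_-}$ at heights $\ge y_*$. The same holds on $L_{h_0}$, whose image lies further to the right. The conjugate gaps at height $y_*$ then lie in the left half-plane, so Lemma \ref{top} applies to a highest top. The argument for $k=h_-$ is symmetric.

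If $r_0\ge\sqrt3\max(r_+,r_-)$, then $S_{h_0h_+}$ and $S_{h_0h_-}$ both have zero derivative at the top of the slit $h_0$. But their sum is $2\sqrt3\,u$.

Otherwise we may assume $\sqrt3r_->r_0$. Then both $\RE c_{h_+}$ and $\RE c_{h_0}$ have zero derivative at the end of $\gamma$. This contradicts (\ref{nonreal}).

\medbreak
\noindent{\em 3. The lines $0^\circ,90^\circ,\pm30^\circ$.} Take $k,h,h'$ in the directions $30^\circ,-30^\circ,90^\circ$. On $L_{h'}$ the vector $A^++A^-$ is vertical, so $S_{h'k}=u'$. At the end of an interval of matching, $u'=S_{hk}$ is analytic in $u$, so $e'$ divides $e$. By Lemma \ref{match}, $h$ and $h'$ are matched on $(0,\infty)$.

The conjugate gaps in the upper half-plane come from the directions $90^\circ$, $150^\circ$, $180^\circ$, in this order from right to left. The conjugate image of $L_{h'}$ coincides with the image of $L_h$. For the direction $h_0=0^\circ$, the image of $L_{h_0}$ lies strictly to the right of it. So Lemma \ref{top} applies to $h_0$. But $S_{h_0k}=\sqrt3\,u$, a contradiction.

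\medbreak
\noindent{\em 4. Three lines at $60^\circ$.} Choose resonant directions with $h_1+h_2+h_3=0$. The reflection in each line exchanges the other two directions. Suppose that all three pairs are matched on $(r_0,\infty)$, $r_0>0$.

For $\{a,b,l\}=\{1,2,3\}$ put $S_l=S_{h_ah_l}=S_{h_bh_l}$. This function is analytic in both coordinates $x_a$ and $x_b$, and
$$2u_a=-S_b-S_l .$$
Let $e_1$ be the largest of the three local degrees at $r_0$. One of $S_2,S_3$, say $S_3$, has a linear term in $x_1$. Since it is analytic in $x_2$, $e_1$ divides $e_2$, and so $e_2=e_1$.

Now $2u_3=-S_1-S_2$ is analytic in $x_1=x_2$, so $e_3$ divides $e_1$. By Lemma \ref{match}, all three degrees are equal and the matching extends. It therefore holds on $(0,\infty)$. This gives (\ref{sym}) with $m=3$.
\qed

\noindent{\em Proof of Theorem \ref{main}.} Assume first that there are slits. By Proposition \ref{prop}, each $s_k$ extends to an antiholomorphic involution of $\D$, and $F\circ s_k=\bar F$. The surface $\D$ is simply connected and embeds in $\Delta$. Choose a uniformizing coordinate $\xi:\D\to\Delta$ with $\xi(p_\infty)=0$, such that the real axis is a mirror of $W$. Then $W$ acts linearly and $\iota$ acts as $\xi\mapsto-\xi$. Put
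$$G=\xi^m+\xi^{-m}.$$
We have $G\circ s_k=\bar G$, and $\IM G$ tends to zero at the boundary of $\D$. By the reflection principle, $G$ is holomorphic in the coordinate $c_k$ across the slit $k$. Thus $G$ is a function of $B\ne0$.

Fix $z$. Let $p$ be a leaf on a slit with $|\zeta_p(z)|<1$. For $B$ near $B(p)$, the value at $z$ of the leaf with period $B$ is well defined. It is holomorphic in $u$, and it is injective off the slit, so it is a coordinate. Since $\D$ embeds in the fibre, two leaves through one point of $\Delta$ have the same $B$.

Hence $G$ becomes a meromorphic function of $\zeta\in\Delta$. Its only pole is at $0$ and has order $m$, and $\IM G\to0$ as $|\zeta|\to1$. Therefore
$$G=\sum_{|l|\le m}a_l(z)\zeta^l,\qquad a_{-l}=\bar a_l .$$
Near the zero section $G$ is meromorphic on $Z$. So the $a_l$ are analytic and $\Xi G=0$. As $G\circ\iota=(-1)^mG$, the function $G$ is the restriction to $S^*M$ of a homogeneous polynomial integral of degree $m$.

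The function $F$ is meromorphic in $\xi$ and has real boundary values, so it is rational in $\xi$. It is invariant under $\xi\mapsto e^{2\pi i/m}\xi$ and $\xi\mapsto1/\xi$. Hence it is a rational function of $G$.

If there are no slits, then $K=\{0\}$, and the same argument applies to every $c_k$ with $m=1$. By (\ref{pole}), the resulting linear integral is the momentum in the direction $k$. So $\varphi$ is constant and $g$ is flat.
\qed

\noindent{\bf Comment.} The problem is not settled when $\tau$ is a cyclotomic number of degree greater than two and $F$ has degree at least five. Assumptions (a)--(c) enter only through Lemma \ref{angles}. A counterexample would therefore need at least three resonant lines and a group $W$ with $m=5$ or $m\ge7$. For such groups we cannot exclude the vanishing of $dS_{hk}/du$ at a top.

\end{document}
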